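\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sW}{\mathscr{W}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[them]{Remark}
\newtheorem{nota}[them]{Notation}
\newtheorem{Ass}[them]{Assumptions}

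\begin{document}

\title[$\PP^1$-bundles with a second smooth fibration]{A short proof of the classification of $\PP^1$-bundles with a second smooth morphism of relative dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Watanabe's theorem on $\PP^1$-bundles with a second smooth morphism of relative dimension one. It uses neither stable vector bundles nor Bott--Samelson varieties.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

K. Watanabe classified in \cite{Wa} the $\PP^1$-bundles over manifolds of Picard number $1$ whose total space has a second smooth fibration in curves. This extended a result of R. Mu\~noz, G. Occhetta and L. Sol\'a Conde \cite[Theorem~6.5]{MOS}, where the base is a Fano manifold with $b_2=b_4=1$. Our aim is a simpler proof of Watanabe's theorem, which reads as follows:

\begin{them}[{\cite[Theorem~1.1]{Wa}}]\label{MT}
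Let $\sE$ be a vector bundle of rank $2$ on a complex projective manifold $X$ of dimension $n\geq 2$ and Picard number $\rho=1$. Suppose that $Z:=\PP(\sE)$ has, besides the projection $\pi: Z\to X$, a second smooth morphism $\phi: Z\to Y$ of relative dimension $1$.
\begin{enumerate}
\item[{\rm (I)}] Both $X$ and $Y$ are Fano manifolds with $\rho=1$, and $\phi$ is the projectivization of a rank $2$ vector bundle $\sE'$ on $Y$.
\item[{\rm (II)}] Up to twists by line bundles and the order of the two pairs, $((X,\sE),(Y,\sE'))$ is one of
\begin{enumerate}
\item[{\rm (a)}] $((\PP^2,T_{\PP^2}),(\PP^2,T_{\PP^2}))$,
\item[{\rm (b)}] $((\PP^3,\sN),(Q^3,\sS))$,
\item[{\rm (c)}] $((Q^5,\sC),(K(G_2),\sQ))$.
\end{enumerate}
\end{enumerate}
Here $\sN$ is the null-correlation bundle, $\sC$ is a Cayley bundle, $K(G_2)$ is the homogeneous contact $5$-fold of type $G_2$, and $\sS$ and $\sQ$ are the restrictions of the universal quotient bundles to $Q^3\subset G(1,\PP^3)$ and $K(G_2)\subset G(1,\PP^6)$. Thus $Z$ is the full flag manifold of type $A_2$, $B_2$ or $G_2$, and $X$, $Y$, $Z$ are rational homogeneous.
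\end{them}

Part of the interest of this theorem comes from the conjecture of Campana and Peternell that Fano manifolds with nef tangent bundle are homogeneous. It implies the case of that conjecture settled by N. Mok \cite{Mok} and J.-M. Hwang (see \cite[Section~5]{Wa}).

Two approaches to Theorem~\ref{MT} are known. The first is that of \cite{MOS,Wa}, reworked in \cite{MOSW} and \cite[Section~4]{Sur}. One studies cycles of codimension $2$, computes the discriminant of $\sE$, and finds $n$ from the rationality of $\tan^2(\pi/(n+1))$. One then shows that both fibrations come from vector bundles, proves stability, and appeals to the classification of stable bundles with given Chern classes. On $Q^5$ this is a theorem of G. Ottaviani \cite{Ota}. The second approach \cite{OSWW} works for any Picard number. It attaches a Weyl group and a root system to $Z$, and compares $Z$ with a flag manifold through Bott--Samelson varieties. In type $G_2$ these varieties have moduli, which require a further analysis \cite{OS}.

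The proof below replaces the numerical part of both approaches by a count of moves on pairs of integers. It then identifies $Z$ directly as a variety of pointed lines. The existence of $\sE'$ needs no separate argument. The inputs are basic facts on Fano manifolds and Hodge theory, the Kodaira vanishing theorem, the Kobayashi--Ochiai theorem, and the classical description of the planes on $Q^5$.

The paper is arranged as follows. In Section~2, we show that the fibers of $\phi$ are rational by comparing the first two Betti numbers. In Section~3, we show that, after exchanging $X$ and $Y$ if necessary, $X$ is $\PP^2$, $Q^3$ or $Q^5$ and the fibers of $\phi$ map to lines. The tool is a lemma of M. Demazure \cite{Dem}, and the idea of finding the dimension with it is taken from \cite[Section~2]{OSWW}. Our simplification is to follow a single nonzero cohomology group, which gives the intersection numbers and the dimension together. The moves that arise are those of the numbers game \cite{Moz}. In Section~4, we identify $Z$ by the tangent map of the family of lines, a device also used in \cite{Mok}. This is immediate for $\PP^2$ and $Q^3$. On $Q^5$ the lines through each point fill a plane, and we show that these planes form a smooth hyperplane section of $Q^6$ which determines $Z$. The relation between Cayley bundles, planes on $Q^5$ and $\PP^7\setminus Q^6$ is due to Ottaviani \cite{Ota} (see also \cite[Section~2.1]{Kan}). We obtain it directly from the second fibration, so that his classification is not needed.

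We work over $\CC$, and $\PP(\sE)$ parametrizes rank $1$ quotients. Line bundles are often written additively. Varieties are irreducible and projective. For $Y$ projectivity is no restriction, since $y\mapsto\phi^{-1}(y)$ is a finite morphism to the Hilbert scheme of $Z$. That $\phi$ is a \emph{second} morphism means that it does not contract the fibers of $\pi$.

\section{The first half of Theorem~\ref{MT}~(I) and the fibers of $\phi$}

We begin by recalling some standard results.

\begin{them}[{\cite[Chapters~4 and 5]{Deb}, \cite{Del}}]\label{std}\hfill
\begin{enumerate}
\item A projective manifold with $\rho=1$ which is covered by rational curves is Fano.
\item A Fano manifold $M$ is simply connected, and $\Pic(M)\cong H^2(M,\ZZ)$ is torsion free.
\item For a smooth morphism of projective manifolds, the Leray spectral sequence with $\QQ$-coefficients degenerates at $E_2$.
\end{enumerate}
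\end{them}

\begin{pro}\label{rat}
Under the hypotheses of Theorem~\ref{MT}, $X$ and $Y$ are Fano manifolds with $\rho=1$, and every fiber of $\phi$ is isomorphic to $\PP^1$.
\end{pro}

\begin{proof}
The variety $Y$ is smooth, because $Z$ and $\phi$ are. Since $\rho_Z=2$ and $\phi$ contracts curves, $\rho_Y=1$. The images of the fibers of $\pi$ cover $Y$, so $Y$ is Fano. In particular $Y$ is simply connected and $b_2(Y)=1$.

The local systems $R^i\phi_*\QQ$ are therefore constant. For $i=0$ this shows that the fibers of $\phi$ are connected. Let $g$ be their genus. By Theorem~\ref{std}~(iii), the Poincar\'e polynomials satisfy
\[
(1+t^2)P_X(t)=P_Z(t)=(1+2gt+t^2)P_Y(t).
\]
Hence $b_1(X)=2g$ and $b_2(X)=1$.

Suppose that $g>0$. Then $X$ carries a holomorphic $1$-form $\alpha\neq0$. For a K\"ahler class $\omega$, the class $c:=[\sqrt{-1}\,\alpha\wedge\bar\alpha]$ satisfies $c\cdot\omega^{n-1}>0$. As $b_2(X)=1$, it is a nonzero multiple of $\omega$. But $c^2=0$, which contradicts $n\geq2$. Thus $g=0$. The images of the fibers of $\phi$ are now rational curves covering $X$, so $X$ is Fano.
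\end{proof}

\section{Computation of the dimension and determination of $X$}

By Proposition~\ref{rat}, we may forget $\sE$ and work in the following setting, which is symmetric in $X$ and $Y$.

\begin{Ass}\label{A}
$X$ and $Y$ are Fano manifolds of dimension $n\geq2$ with $\rho=1$, and $Z$ is a projective manifold with $\rho=2$. The morphisms $\pi:Z\to X$ and $\phi:Z\to Y$ are smooth, their fibers are isomorphic to $\PP^1$, and they have no fiber in common.
\end{Ass}

\begin{nota}\hfill
\begin{itemize}
\item $f$, $f'$: fibers of $\pi$ and of $\phi$.
\item $H$, $H'$: the pull-backs to $Z$ of the ample generators of $\Pic(X)$ and $\Pic(Y)$.
\item $K_\pi$, $K_\phi$: the relative canonical bundles, so that $K_\pi.f=K_\phi.f'=-2$.
\item $a:=K_\phi.f$ and $b:=K_\pi.f'$.
\end{itemize}
\end{nota}

\begin{rem}\label{ample}
A line bundle on $Z$ of positive degree on both $f$ and $f'$ is ample. Indeed, it is numerically a combination of $H$ and $H'$ with positive coefficients, and $(\pi,\phi):Z\to X\times Y$ is finite.
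\end{rem}

The next lemma holds equally for $\phi$. We include a proof for completeness.

\begin{lem}[{\cite{Dem}, \cite[Section~2.1]{OSWW}}]\label{dem}
Let $L$ be a line bundle on $Z$ with $d:=L.f+1>0$. Then $H^i(Z,L)\cong H^{i+1}(Z,L+dK_\pi)$ for all $i$.
\end{lem}

\begin{proof}
The two bundles have degrees $d-1\geq0$ and $-d-1<0$ on $f$. By the Leray spectral sequence, it suffices to show that $\pi_*L\cong R^1\pi_*(L+dK_\pi)$.

Locally on $X$ in the analytic topology, $(Z,L)$ is a product with fiber $(\PP^1,\sO(d-1))$. It is thus a fiber bundle whose structure group is the automorphism group $\Gamma$ of this pair. The two direct images are the vector bundles associated with the $\Gamma$-modules
\[
H^0(\PP^1,\sO(d-1))\quad\text{and}\quad H^1(\PP^1,\sO(d-1)\otimes\omega_{\PP^1}^{\otimes d}).
\]
The group $\Gamma$ is generated by the scalars and the image of $\SL_2$. A scalar $\lambda$ acts on both modules as multiplication by $\lambda$. As $\SL_2$-modules, they are $S^{d-1}\CC^2$ and, by Serre duality, its dual. Since $S^{d-1}\CC^2$ is self-dual, the two $\Gamma$-modules are isomorphic.
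\end{proof}

\begin{pro}\label{num}
Under Assumptions~\ref{A}, after exchanging $X$ and $Y$ if necessary,
\[
(n,a,b)=(2,1,1),\quad(3,2,1)\quad\text{or}\quad(5,1,3).
\]
\end{pro}

\begin{proof}
Label a line bundle $L$ by $(u,v):=(L.f+1,\,L.f'+1)$. A \emph{move} replaces $L$ by $L+uK_\pi$ if $u>0$, or by $L+vK_\phi$ if $v>0$. On labels, the moves are
\[
(u,v)\mapsto(-u,\,v+bu)\ \ \text{if }u>0,\qquad (u,v)\mapsto(u+av,\,-v)\ \ \text{if }v>0.
\]
Start from $\sO_Z$, whose label is $(1,1)$. By Lemma~\ref{dem}, a bundle $L$ reached after $k$ moves has $H^k(Z,L)\cong H^0(Z,\sO_Z)\neq0$. Hence $k\leq\dim Z=n+1$. If no further move is possible, then $u,v\leq0$, so $-L$ is ample by Remark~\ref{ample}, and Kodaira vanishing forces $k=n+1$. We have shown:
\begin{equation}\label{game}
\text{starting from $(1,1)$, the moves run out after exactly $n+1$ steps.}
\end{equation}

As $n+1\geq3$, the moves $(1,1)\mapsto(-1,1+b)\mapsto(a(1+b)-1,-1-b)$ are possible and can be continued. So $1+b>0$ and $a(1+b)>1$, which gives $a\geq1$. By symmetry, $b\geq1$.

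Suppose that $ab\geq4$. If a label satisfies $u>0$ and $bu+2v>0$, then $(u',v'):=(-u,v+bu)$ satisfies
\[
v'>bu/2>0\quad\text{and}\quad av'+2u'>(ab/2-2)u\geq0.
\]
These are the same two conditions with the roles of $\pi$ and $\phi$ exchanged. Since $(1,1)$ satisfies them, the moves never run out, contrary to (\ref{game}).

Hence $ab\leq3$, and by symmetry we may assume that $(a,b)$ is $(1,1)$, $(2,1)$ or $(1,3)$. We read off $n$ from (\ref{game}):
\begin{center}
\begin{tabular}{|c||l|c|}
\hline
$(a,b)$ & successive labels after $(1,1)$ & $n+1$\\ \hline\hline
$(1,1)$ & $(-1,2),\ (1,-2),\ (-1,-1)$ & $3$\\ \hline
$(2,1)$ & $(-1,2),\ (3,-2),\ (-3,1),\ (-1,-1)$ & $4$\\ \hline
$(1,3)$ & $(-1,4),\ (3,-4),\ (-3,5),\ (2,-5),\ (-2,1),\ (-1,-1)$ & $6$\\ \hline
\end{tabular}
\end{center}
\end{proof}

From now on, $X$ and $Y$ are ordered as in Proposition~\ref{num}.

\begin{them}[{\cite{KO}}]\label{KO}
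Let $M$ be a projective manifold of dimension $n\geq 3$. If $-K_M=nA$ for an ample line bundle $A$, then $(M,A)\cong(Q^n,\sO(1))$.
\end{them}

\begin{pro}\label{lines}
Under Assumptions~\ref{A}, $X$ is $\PP^2$, $Q^3$ or $Q^5$, and $\pi$ maps every fiber of $\phi$ isomorphically onto a line.
\end{pro}

\begin{proof}
The last assertion means that $H.f'=1$. We have
\[
-\pi^*K_X.f'=(-K_Z+K_\pi).f'=2+b.
\]
If $n=2$, then $X$ is a del Pezzo surface with $\rho=1$, hence $\PP^2$, and $3H.f'=2+b=3$. If $n=3$ or $5$, the line bundle $-K_\pi-\frac2aK_\phi$ has degree $0$ on $f$, so it is an integral multiple of $H$. Its degree on $f'$ is $\frac4a-b=1$. Therefore
\begin{equation}\label{H}
H=-K_\pi-\tfrac2aK_\phi\quad\text{and}\quad H.f'=1.
\end{equation}
So $X$ has index $2+b=n$, and Theorem~\ref{KO} applies.
\end{proof}

\section{Proof of Theorem~\ref{MT}}

We keep Assumptions~\ref{A}. Let $\Fl(X)$ be the manifold of pairs $(x,\ell)$, where $\ell\subset X$ is a line through $x$. Taking the tangent direction of $\ell$ at $x$ embeds $\Fl(X)$ in $\PP(\Omega_X)$. For $z\in Z$, let $\ell_z$ be the line $\pi(\phi^{-1}(\phi(z)))$. By Proposition~\ref{lines}, the natural map $\pi^*\Omega_X\to\Omega_{Z/Y}=K_\phi$ is surjective. It defines the \emph{tangent map}
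\[
\iota:Z\to\Fl(X)\subset\PP(\Omega_X),\qquad z\mapsto(\pi(z),\ell_z),
\]
which is a morphism over $X$ with $\iota^*\sO_{\PP(\Omega_X)}(1)=K_\phi$.

\begin{pro}\label{n23}
If $n=2$ or $3$, then $Z$ is the full flag manifold of type $A_2$ or $B_2$, respectively.
\end{pro}

\begin{proof}
The fiber of $\Fl(X)$ over $x$ is the line $\PP(\Omega_{X,x})$ if $n=2$, and a smooth conic in $\PP(\Omega_{X,x})$ if $n=3$. In both cases its degree equals $a=K_\phi.f$. So $\iota$ is an isomorphism on every fiber, and hence an isomorphism. Finally, $\Fl(\PP^2)$ and $\Fl(Q^3)$ are the full flag manifolds of $\SL_3$ and $\SO_5$.
\end{proof}

Now let $n=5$. We regard $X=Q^5$ as the variety of isotropic $1$-dimensional subspaces of $V=\CC^7$ with a nondegenerate quadratic form, so that $\sO_X(-1)\subset V\otimes\sO_X$. Points and lines of $X$ are viewed as subspaces of $V$.

\begin{lem}\label{W}
There is an isotropic subbundle $\sW\subset V\otimes\sO_X$ of rank $3$, containing $\sO_X(-1)$, such that
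\begin{enumerate}
\item $\iota$ is an isomorphism of $Z$ onto $\{(x,\ell)\mid x\subset\ell\subset\sW_x\}$,
\item $\det\sW\cong\sO_X(-2)$, and
\item $\Hom(\sO_X(-1),\sW/\sO_X(-1))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $K_\phi.f=1$, the bundle $\sF:=\pi_*K_\phi$ has rank $2$, and $Z=\PP(\sF)$ with tautological bundle $K_\phi$. The canonical bundle formula and (\ref{H}) give $\pi^*\det\sF=K_\pi+2K_\phi=-H$. Hence
\[
\det\sF\cong\sO_X(-1)\quad\text{and}\quad\sF^\vee(-1)\cong\sF.
\]
The map $\Omega_X\to\sF$ induced by $\pi^*\Omega_X\to K_\phi$ is surjective, because no proper subspace of $H^0(\sO_{\PP^1}(1))$ generates $\sO_{\PP^1}(1)$. So $\iota$ is the embedding $\PP(\sF)\subset\PP(\Omega_X)$. Define $\sW$ as the preimage in $\sO_X(-1)^\perp$ of the subbundle
\[
\sF^\vee(-1)\subset T_X(-1)=\sO_X(-1)^\perp/\sO_X(-1).
\]
Under this identification, the tangent direction of a line $\ell$ at $x$ is $\ell/x$. So the $\ell_z$ with $\pi(z)=x$ are exactly the $2$-dimensional subspaces between $x$ and $\sW_x$. This proves (i). It also shows that $\sW_x$ is isotropic, being a union of isotropic subspaces.

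Since $\sW/\sO_X(-1)\cong\sF$, we get (ii). The space in (iii) is $H^0(X,\sF(1))=H^0(Z,K_\phi+H)$. It vanishes because $K_\phi+H$ has degree $-1$ on every fiber of $\phi$.
\end{proof}

Let $\Sigma$ be the variety of isotropic $3$-dimensional subspaces of $V$, that is, of planes on $Q^5$, and let $\sU$ be its universal subbundle. We recall its classical description by pure spinors.

\begin{them}[{\cite[Chapters~III and IV]{Ch}, \cite[\S20.3]{FH}}]\label{spin}
The variety $\Sigma$ is a smooth quadric in the projectivized spin representation $\PP^7$, and $\det\sU\cong\sO_\Sigma(-2)$, both equivariantly for $\SO(V)$. Two points $U,U'\in\Sigma$ are orthogonal with respect to this quadric if and only if $U\cap U'\neq0$.
\end{them}

The following consequence is also classical (cf. \cite{Ig}).

\begin{lem}\label{trans}
The group $\SO(V)$ acts transitively on the set of smooth hyperplane sections of $\Sigma$.
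\end{lem}

\begin{proof}
By polarity, we must show that $\PP^7\setminus\Sigma$ is a single orbit. Each of its points lies on a line meeting $\Sigma$ in exactly two points $U$, $U'$. These are not orthogonal, so $U\cap U'=0$. Being maximal isotropic, $U$ and $U'$ are then dual under the form on $V$. By Witt's theorem, ${\rm O}(V)=\SO(V)\times\{\pm1\}$ is transitive on such pairs, so $\SO(V)$ is transitive on such lines.

Let $t\in\CC^*$ act by $t$ on $U$, by $t^{-1}$ on $U'$, and trivially on $(U\oplus U')^\perp$. It acts on the fibers of $\sO_{\PP^7}(-2)$ at $U$ and $U'$ with the distinct weights $3$ and $-3$. So it acts nontrivially on the line joining these points, hence transitively on their complement in that line.
\end{proof}

\begin{pro}\label{n5}
If $n=5$, then $Z$ is the full flag manifold of type $G_2$.
\end{pro}

\begin{proof}
Consider the morphism $\gamma:X\to\Sigma\subset\PP^7$, $x\mapsto\sW_x$. By Lemma~\ref{W}~(ii) and Theorem~\ref{spin}, $\gamma^*\sO(1)\cong\sO_X(1)$. Thus $\gamma$ is finite and is given by a subspace of $H^0(X,\sO_X(1))\cong\CC^7$. If this subspace were proper, $\gamma(X)$ would be a linear $\PP^5$, which a smooth $6$-dimensional quadric cannot contain. Hence $\gamma$ embeds $X$ as a quadric in a hyperplane of $\PP^7$. In other words, $\gamma$ is an isomorphism onto a smooth hyperplane section of $\Sigma$.

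The full flag manifold $Z_0$ of type $G_2$ also satisfies Assumptions~\ref{A} with $n=5$. So it has a projection $\pi_0:Z_0\to X=Q^5$, with corresponding $\sW_0$ and $\gamma_0$. Composing $\pi_0$ with $g\in\SO(V)$ replaces $\gamma_0$ by $g\circ\gamma_0\circ g^{-1}$. By Lemma~\ref{trans}, we may therefore assume that $\gamma_0(X)=\gamma(X)$.

Then $h:=\gamma_0^{-1}\circ\gamma$ is an automorphism of $X$, and
\[
h(x)\subset\sW_{0,h(x)}=\sW_x\quad\text{for all }x\in X.
\]
So the subspaces $h(x)$ form a line subbundle of $\sW$, isomorphic to $h^*\sO_X(-1)\cong\sO_X(-1)$. By Lemma~\ref{W}~(iii), it maps to zero in $\sW/\sO_X(-1)$. This means that $h(x)=x$ for all $x$. Hence $\sW=\sW_0$, and $Z\cong Z_0$ by Lemma~\ref{W}~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
By Proposition~\ref{rat}, $X$ and $Y$ are Fano manifolds with $\rho=1$, and Assumptions~\ref{A} hold. By Propositions~\ref{num}, \ref{n23} and \ref{n5}, $Z$ is a full flag manifold $G/B$ of type $A_2$, $B_2$ or $G_2$. Since $\rho_Z=2$, the morphisms $\pi$ and $\phi$ are the contractions of the two extremal rays of $Z$. So they are the two projections $G/B\to G/P_i$.

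It only remains to name these projections. Their standard descriptions (see \cite[Proposition~2.6]{SW} and \cite[1.3]{Ota}) are
\[
\PP_{\PP^2}(T_{\PP^2})=\PP_{\check\PP^2}(T_{\check\PP^2}),\qquad
\PP_{\PP^3}(\sN)=\PP_{Q^3}(\sS),\qquad
\PP_{Q^5}(\sC)=\PP_{K(G_2)}(\sQ)
\]
in types $A_2$, $B_2$ and $G_2$, where $\check\PP^2$ is the dual plane. In particular $\sE'$ exists, which completes (I). A vector bundle is determined by its projectivization up to a twist by a line bundle, so (II) follows.
\end{proof}

\end{document}
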